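# Equivariant cohomology of subspace configurations with totally balanced rank conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou, Matsumura and Rhoades presented the equivariant cohomology of the space of $n$ lines in $\mathbb C^k$ whose sum has dimension $d$. We extend their theorem to subspaces of arbitrary dimensions, with rank conditions on many overlapping partial sums. The presentation holds over $\mathbb Z$ whenever the constrained index sets form a totally balanced family, and this hypothesis is sharp. We also determine the image of restriction to the torus-fixed points, and we present the equivariant Chow ring and $K$-theory without the balance hypothesis. Finally, we give polynomial representatives for the cell closures in the original space.

## 1. Introduction

Cohomology has integer coefficients unless stated otherwise. Let $T=(\mathbb C^*)^k$ act on $\mathbb C^k$ with weights $\mathbf t=\{t_1,\dots,t_k\}$, and put $\Lambda=\mathbb Z[\mathbf t]$.

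### 1.1. Previous results

Let $X_{n,k,d}$ be the variety of $n$-tuples of lines in $\mathbb C^k$ whose sum has dimension $d$, and let $X_{n,k}=X_{n,k,k}$.

- Pawlowski and Rhoades [PR] presented $H^*(X_{n,k})$.
- Rhoades and Wilson [RW] added the condition that the first few lines are independent. Rhoades [R] replaced lines by subspaces. Both results concern ordinary cohomology.
- Chou, Matsumura and Rhoades [CMR, Theorem 1.2] presented $H_T^*(X_{n,k,d})$.
- Zeng [Z] then proved the non-equivariant ring isomorphisms $K_0(X_{n,k})\cong CH^*(X_{n,k})\cong H^*(X_{n,k})$.

The authors of [CMR] ask for the image of $H_T^*(X_{n,k,d})$ in the cohomology of the fixed points (Problem 5.5), and for representatives of the cell closures when $d<k$ (Problem 6.1). They also ask for equivariant presentations for the spaces of [R] and [RW], for configurations whose span lies in a smooth Schubert variety, and for $\Delta$-Springer fibers. Chou [C] has treated the last family. We answer all the other questions, for which we know of no earlier solution.

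### 1.2. The varieties

A *rank datum* consists of:

- positive integers $n$ and $k$;
- a family $\mathcal F$ of nonempty subsets of $[n]$, with a positive integer $r_S$ for each $S\in\mathcal F$;
- a subfamily $\mathcal E\subseteq\mathcal F$ that contains all singletons and is *laminar*, meaning that any two members are nested or disjoint.

For subspaces $W_1,\dots,W_n\subseteq\mathbb C^k$, write $W_S=\sum_{i\in S}W_i$. Define
$$X=\{(W_1,\dots,W_n):\ \dim W_S\ge r_S\ \ (S\in\mathcal F),\quad \dim W_E=r_E\ \ (E\in\mathcal E)\}.$$
We always assume $X\neq\varnothing$, and we abbreviate the subscript $\{i\}$ to $i$. We will see that $X$ is smooth.

The fixed points of $X$ are tuples of coordinate subspaces. They are indexed by the set $\mathcal W$ of tuples $(A_1,\dots,A_n)$ of subsets of $[k]$ whose unions $A_S=\bigcup_{i\in S}A_i$ satisfy $|A_S|\ge r_S$ on $\mathcal F$, with equality on $\mathcal E$.

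A *special cycle* of $\mathcal F$ consists of distinct elements $i_1,\dots,i_m$, with $m\ge3$, and sets $S_1,\dots,S_m\in\mathcal F$ such that
$$S_j\cap\{i_1,\dots,i_m\}=\{i_j,i_{j+1}\}\qquad(j\in\mathbb Z/m).$$
The family is *totally balanced* if it has no special cycle. Examples are laminar families, arbitrary families of intervals in $[n]$, and families of directed paths in a rooted tree. In [PR, RW, R, CMR, Z], the family $\mathcal F$ consists of the singletons and at most two further sets, which are nested.

### 1.3. The relations

Adjoin a symbol $\infty$, regarded as properly containing every subset of $[n]$, and put $r_\infty=k$. For $E\in\mathcal E$, let $E^+$ be the smallest member of $\mathcal E\cup\{\infty\}$ properly containing $E$.

Let $\mathbf x_E$ be a set of $r_E$ variables, and put $\mathbf x_\infty=\mathbf t$. Let $P$ be the ring of polynomials over $\Lambda$ in the $\mathbf x_E$, $E\in\mathcal E$, that are symmetric in each of these sets. For sets of variables $\mathbf a,\mathbf b$, define
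$$\sum_j h_j(\mathbf a-\mathbf b)z^j=\frac{\prod_{b\in\mathbf b}(1-bz)}{\prod_{a\in\mathbf a}(1-az)},\qquad s_\mu(\mathbf a-\mathbf b)=\det\big(h_{\mu_p-p+q}(\mathbf a-\mathbf b)\big)_{p,q},$$
and put $(\mathbf a\mid\mathbf b)=\prod_{a\in\mathbf a,\,b\in\mathbf b}(a-b)$.

For $S\in\mathcal F$ with $|S|\ge2$, we use the following notation.

- $\bar S$ is the smallest member of $\mathcal E\cup\{\infty\}$ containing $S$.
- The *parts* of $S$ are the maximal members of $\mathcal E$ properly contained in $S$. They partition $S$.
- A set *crosses* $S$ if it meets $S$ and neither contains the other.
- $\mathcal C(S)$ consists of $\bar S$ and the members of $\mathcal E$ crossing $S$.
- $\mathcal D(S)$ consists of the parts of $S$ and the members of $\mathcal E$ crossing $S$.

If $E\in\mathcal D(S)$, then $E\subsetneq\bar S$, and $E^+$ either crosses $S$ or equals $\bar S$. Thus $E^+\in\mathcal C(S)$.

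A *type* for $S$ is a tuple of integers $\rho=(\rho_E)_{E\in\mathcal C(S)}$ with $0\le\rho_E\le r_E$ and $\rho_{\bar S}=r_S-1$.

Let $I\subseteq P$ be the ideal generated by
$$h_j(\mathbf x_E-\mathbf x_{E^+})\qquad(E\in\mathcal E,\ j>r_{E^+}-r_E)\tag{R1}$$
and, for all such $S$ and $\rho$, by
$$\sum_{\mathbf u}f(\mathbf u)\,\frac{\prod_{E\in\mathcal D(S)}(\mathbf x_{E^+}\setminus\mathbf u_{E^+}\mid\mathbf u_E)}{\prod_{E\in\mathcal C(S)}(\mathbf x_E\setminus\mathbf u_E\mid\mathbf u_E)}.\tag{R2}$$
The sum runs over all choices of subsets $\mathbf u_E\subseteq\mathbf x_E$ of size $\rho_E$, for $E\in\mathcal C(S)$. The polynomial $f$ is any integer polynomial in these subsets that is symmetric in each. For a part $E$ we put $\mathbf u_E=\mathbf x_E$. Each sum lies in $P$, because it is an antisymmetric integer polynomial divided by the corresponding product of Vandermonde determinants.

Suppose that no member of $\mathcal E$ crosses $S$. This is automatic if $S\in\mathcal E$, or if $\mathcal E$ contains only the singletons and possibly $[n]$. Let $\mathbf m_S$ be the union of the $\mathbf x_E$ over the parts of $S$. By Lemma 2.1, the relations (R2) for $S$ can then be replaced by
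$$s_\mu(\mathbf x_{\bar S}-\mathbf m_S),\quad\text{where $\mu$ has exactly $r_{\bar S}-r_S+1$ parts, all greater than $|\mathbf m_S|-r_S$.}\tag{R2$'$}$$

### 1.4. New results

**Theorem A.**

1. *If $\mathcal F$ is totally balanced, then $e_j(\mathbf x_E)\mapsto c_j^T(W_E)$ induces isomorphisms*
$$P/I\cong H_T^*(X),\qquad P/(I+(\mathbf t))\cong H^*(X).$$
*These rings are free of rank $|\mathcal W|$ over $\Lambda$ and $\mathbb Z$, respectively.*
2. *If $\mathcal F$ is not totally balanced, then it supports a rank datum for lines in $\mathbb C^3$ with $H^{\mathrm{odd}}(X;\mathbb Q)\ne0$.*

*Hence the conclusion of (1) holds for every rank datum on $\mathcal F$ if and only if $\mathcal F$ is totally balanced.*

For example, consider subspaces of dimensions $r_1,\dots,r_n$ whose sum has dimension $d$. Put $\mathbf y=\mathbf x_{[n]}$ and $\mathbf x=\bigcup_i\mathbf x_i$. The relations are
$$h_j(\mathbf y-\mathbf t)\ \ (j>k-d),\qquad h_j(\mathbf y-\mathbf x)\ \ \Big(j>\sum_i r_i-d\Big),\qquad h_j(\mathbf x_i-\mathbf y)\ \ (j>d-r_i).$$
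When all $r_i=1$, this is the main theorem of [CMR]. When $d=k$, it gives the equivariant cohomology of the spaces of [R]. The spaces of [RW] are obtained from lines with $r_{[m]}=m$ and $r_{[n]}=k$.

For an example with overlapping conditions, take $n$ lines of which every $m$ consecutive ones span $\mathbb C^k$. The relations are the products $\prod_a(x_i-t_a)$ and the polynomials $h_j(\mathbf t-\{x_i,\dots,x_{i+m-1}\})$ with $j>m-k$.

Next fix distinct $a,b\in[k]$. For $w=(A_1,\dots,A_n)\in\mathcal W$, let
$$M(w)=\{i:|A_i\cap\{a,b\}|=1\}.$$
Let $B_1,\dots,B_p$ be disjoint nonempty subsets of $M(w)$. For $J\subseteq[p]$, form $w_J$ by exchanging $a$ and $b$ in $A_i$ for every $i\in\bigcup_{j\in J}B_j$. If all the $w_J$ lie in $\mathcal W$, we call $(w_J)$ an *$(a,b)$-cube of dimension $p$*.

**Theorem B.** *Let $\mathcal F$ be totally balanced. The restriction $H_T^*(X)\to H_T^*(X^T)=\Lambda^{\mathcal W}$ is injective. Its image consists of the functions $f:\mathcal W\to\Lambda$ such that*
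$$(t_a-t_b)^p\ \text{ divides }\ \sum_{J\subseteq[p]}(-1)^{|J|}f(w_J)\tag{1}$$
*for all $a\neq b$, all $p\ge1$, and every $(a,b)$-cube of dimension $p$.*

This solves [CMR, Problem 5.5] over $\mathbb Z$. The necessary conditions noted there are the cubes with $p=1$ and $w$ constant on $B_1$. Higher cubes already occur for $X_{3,2}$, where
$$(t_1-t_2)^2\mid f(121)-f(211)-f(122)+f(212).$$

**Theorem C.** *For every rank datum, totally balanced or not,*
$$CH_T^*(X)\cong P/I,\qquad K_0^T(X)\cong(P/I)[t_1^{-1},\dots,t_k^{-1}].$$
*In $K$-theory, $e_j(\mathbf x_E)$ maps to $[\bigwedge^jW_E]$ and the $t_a$ map to the standard characters. There are also ring isomorphisms*
$$K_0(X)\cong CH^*(X)\cong P/(I+(\mathbf t)).$$

Together with Theorem A, this extends Zeng's ring isomorphisms. Section 7 treats Schubert varieties, including singular ones, and solves [CMR, Problem 6.1].

We use several established ideas. Obtaining relations by pushing forward from Grassmann bundles goes back to Pragacz [P]. The sums (R2) are analogous to the shuffle relations for quiver moduli in [FR]. The reduction to height-one primes in Section 6 is the idea of Chang and Skjelbred [CS]. Higher-order divisibility conditions also occur for Bott–Samelson varieties [H].

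## 2. Preliminaries

### 2.1. Grassmann bundles

Let $\mathsf h$ be one of $CH_T^*$, $CH^*$, $K_0^T$, $K_0$. On singular varieties, we use Chow groups or Grothendieck groups of coherent sheaves. A symmetric polynomial is evaluated on a bundle $V$ through $e_j\mapsto c_j(V)$ in Chow theory and $e_j\mapsto[\bigwedge^jV]$ in $K$-theory. In the non-equivariant theories, this means $t_a=0$ and $t_a=1$, respectively.

We use the following standard facts. See [F, Chapter 14] and [SGA6, Exposé VI], and [EG] and [CG, Chapter 5] for the equivariant theories. Let $V$ be a bundle of rank $v$ on a smooth variety $B$. Let $\pi:\mathrm{Gr}(a,V)\to B$ have tautological subbundle $U$ and quotient $Q$.

**(F1)** $\mathsf h(\mathrm{Gr}(a,V))=\mathsf h(B)[\mathbf u]^{S_a}/(h_j(\mathbf u-V):j>v-a)$, where $\mathbf u$ corresponds to $U$.

**(F2)** If $g$ is symmetric in each of two sets of variables, then $\pi_*(\epsilon\, g(U,Q))$ is the value on $V$ of the symmetric polynomial
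$$\sum_{\mathbf u\subseteq\mathbf x,\ |\mathbf u|=a}\frac{g(\mathbf u,\mathbf x\setminus\mathbf u)}{(\mathbf x\setminus\mathbf u\mid\mathbf u)},\qquad |\mathbf x|=v.$$
Here $\epsilon$ is a unit: it is $1$ in Chow theory and $[\det Q]^{-a}$ in $K$-theory.

**(F3)** If a section of $\bigoplus_i\mathrm{Hom}(U_i,Q_i)$ on a smooth variety vanishes in the expected codimension, or nowhere, then its zero scheme has class $\prod_i(Q_i\mid U_i)$, up to a unit.

The units in $K$-theory come from the identity $1-u/q=q^{-1}(q-u)$.

### 2.2. The Schur form of the relations

**Lemma 2.1.** *If no member of $\mathcal E$ crosses $S$, then the relations (R2) and (R2$'$) for $S$ generate the same ideal.*

*Proof.* Put $\mathbf z=\mathbf x_{\bar S}$, $v=|\mathbf z|$, $\mathbf m=\mathbf m_S$, $m=|\mathbf m|$, $a=r_S-1$ and $c=v-a$. Since $X\ne\varnothing$, we have $c\ge1$ and $m-a\ge1$. With $\mathbf q=\mathbf z\setminus\mathbf u$, the sum (R2) is
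$$\Theta(f)=\sum_{\mathbf u}f\,\frac{(\mathbf q\mid\mathbf m)}{(\mathbf q\mid\mathbf u)}.$$
The operator $\Theta$ is defined on polynomials symmetric in both $\mathbf u$ and $\mathbf q$, and it is linear over $\mathbb Z[\mathbf z]^{S_v}$. Its domain is spanned over this ring by the $f(\mathbf u)$, and also by the $s_\lambda(\mathbf q)$ with at most $c$ parts. It therefore suffices to prove
$$\Theta(s_\lambda(\mathbf q))=s_{\lambda+((m-a)^c)}(\mathbf z-\mathbf m).$$

Let $\gamma_i=(z_i\mid\mathbf m)/\prod_{j\ne i}(z_i-z_j)$. Summing the residues of $z^b(z\mid\mathbf m)/(z\mid\mathbf z)$ gives
$$\sum_i z_i^b\gamma_i=h_{b+m-v+1}(\mathbf z-\mathbf m)\qquad(b\ge0).$$
Thus the required Schur determinant equals
$$\det\Big(\sum_i z_i^{\lambda_p+c-p}\,\gamma_i\,z_i^{q-1}\Big)_{p,q=1}^c.$$
By Cauchy–Binet and the bialternant formula, this is
$$\sum_{|J|=c}s_\lambda(z_J)\prod_{\substack{i,j\in J\\ i\ne j}}(z_i-z_j)\prod_{i\in J}\gamma_i=\Theta(s_\lambda(\mathbf q)).\qquad\square$$

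### 2.3. Nest orders

We use the theorem of Brouwer and Kolen [BK], see also [AnF]: *for a totally balanced family of subsets of a nonempty finite set, there is an element such that the members containing it form a chain.*

Intersecting all members with a fixed subset preserves total balance. Repeatedly placing such an element last and deleting it gives the following.

**Lemma 2.2.** *If $\mathcal F$ is totally balanced, every $M\subseteq[n]$ has a total order such that, for each $j\in M$, the sets $\{i\in S\cap M:i<j\}$ with $j\in S\in\mathcal F$ form a chain.*

We call this a *nest order*.

## 3. Proof of Theorem C

Put $V_\infty=\mathbb C^k$, and let
$$Y=\{(V_E)_{E\in\mathcal E}:\ \dim V_E=r_E,\ V_E\subseteq V_{E^+}\}.$$
Choosing the $V_E$ from the top down, that is, larger sets first, exhibits $Y$ as a tower of Grassmann bundles. By (F1),
$$\mathsf h(Y)=(P\otimes_\Lambda\mathsf h(\mathrm{pt}))/(\mathrm{R1}).\tag{2}$$

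On $Y$, put $W_i=V_{\{i\}}$. Since $W_E\subseteq V_E$, the inequality $\dim W_E\ge r_E$ forces $W_E=V_E$. Hence $X$ is isomorphic to the open subset of $Y$ where $\dim W_S\ge r_S$ for all $S\in\mathcal F$. In particular, $X$ is smooth.

Let $Z=Y\setminus X$. The sequence
$$\mathsf h(Z)\to\mathsf h(Y)\to\mathsf h(X)\to0\tag{3}$$
is exact. We compute the image of its first map.

Fix $S\in\mathcal F$ with $|S|\ge2$ and a type $\rho$. Let $G\to Y$ be the product of Grassmann bundles that parametrizes subspaces $U_E\subseteq V_E$ of dimension $\rho_E$, for $E\in\mathcal C(S)$. For a part $E$ of $S$, put $U_E=V_E$ and $\rho_E=r_E$.

Let $N_{S,\rho}\subseteq G$ be the zero scheme of the natural section of
$$\bigoplus_{E\in\mathcal D(S)}\mathrm{Hom}(U_E,\,V_{E^+}/U_{E^+}).\tag{4}$$
It is defined by the inclusions $U_E\subseteq U_{E^+}$. These imply $W_S\subseteq U_{\bar S}$, and $\dim U_{\bar S}=r_S-1$. So $N_{S,\rho}$ maps into $Z$.

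**Lemma 3.1.** *The image of $\mathsf h(N_{S,\rho})\to\mathsf h(Y)$ is the ideal generated by the relations (R2) for $S$ and $\rho$.*

*Proof.* Write $N=N_{S,\rho}$. If $\rho_E>\rho_{E^+}$ for some $E\in\mathcal D(S)$, then $N$ is empty. Otherwise $N$ is the tower of Grassmann bundles obtained from the following choices, each made from the top down:

1. the $V_E$ with $E\supseteq\bar S$, and then $U_{\bar S}\subseteq V_{\bar S}$;
2. the $U_E\subseteq U_{E^+}$, for $E\in\mathcal D(S)$;
3. the $V_E$ with $U_E\subseteq V_E\subseteq V_{E^+}$, for $E\in\mathcal D(S)$;
4. the remaining $V_E\subseteq V_{E^+}$.

For $E\in\mathcal D(S)$, the pair $(U_E,V_E)$ contributes
$$r_E(r_{E^+}-r_E)+\rho_E(r_E-\rho_E)$$
to $\dim G$, and it contributes
$$\rho_E(\rho_{E^+}-\rho_E)+(r_E-\rho_E)(r_{E^+}-r_E)$$
to $\dim N$. The difference is $\rho_E(r_{E^+}-\rho_{E^+})$. All other contributions agree. Thus the codimension of $N$ is the rank of (4).

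In both cases, (F3) shows that $[N]$ is a unit times $\prod_{E\in\mathcal D(S)}(V_{E^+}/U_{E^+}\mid U_E)$.

By (F1), the classes of the $U_E$ and $V_E$ generate $\mathsf h(N)$, so $\mathsf h(G)\to\mathsf h(N)$ is surjective. By the projection formula, the pushforward of $\mathsf h(N)$ to $G$ is $[N]\,\mathsf h(G)$. The classes $f(U)$ span $\mathsf h(G)$ over $\mathsf h(Y)$. Applying (F2) to each factor of $G$ proves the lemma. $\square$

**Lemma 3.2.** *Pushforward along $\phi:\bigsqcup_{S,\rho}N_{S,\rho}\to Z$ is surjective on $\mathsf h$.*

*Proof.* Partition $Z$ into the level sets of $(\dim W_S)_{S\subseteq[n]}$, with their reduced structures. Order them by increasing $\sum_S\dim W_S$. They are $T$-stable, and every initial union is closed by semicontinuity. By induction using the right exact excision sequences, it suffices to prove surjectivity over each level set $\Sigma$.

Choose a minimal $S\in\mathcal F$ with $\dim W_S<r_S$ on $\Sigma$. Then $|S|\ge2$. By minimality, $V_E=W_E$ for every part $E$ of $S$. For $E\in\mathcal E$ crossing $S$, put $U_E=W_{E\cap S}$ and let $\rho_E$ be its dimension.

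Every choice of $U_{\bar S}$ of dimension $r_S-1$ between $W_S$ and $V_{\bar S}$ now gives a point of $N_{S,\rho}$. So the Grassmann bundle
$$\mathrm{Gr}(r_S-1-\dim W_S,\ V_{\bar S}/W_S)\to\Sigma$$
factors equivariantly through $\phi^{-1}(\Sigma)$.

Pushforward along a Grassmann bundle $\pi$ of $a$-planes is surjective over any base. Indeed, $\pi_*\pi^*\alpha=\alpha$ in $K$-theory, and $\pi_*(c_{\rm top}(Q)^a\cap\pi^*\alpha)=\alpha$ in Chow theory. The lemma follows. $\square$

By (2), (3) and the two lemmas,
$$\mathsf h(X)=(P/I)\otimes_\Lambda\mathsf h(\mathrm{pt})$$
in all four theories.

It remains to compare $K_0(X)$ with $CH^*(X)$. Consider the automorphism of $P$ that adds $1$ to every variable, including the $t_a$. The relations (R1) say that $\prod_{x\in\mathbf x_E}(z-x)$ divides $\prod_{x\in\mathbf x_{E^+}}(z-x)$, so their ideal is preserved. In (R2), the automorphism only replaces $f$ by a translate. Hence it preserves $I$, and the specializations $t_a=0$ and $t_a=1$ of $P/I$ are isomorphic. This proves Theorem C. $\square$

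## 4. Proof of Theorem A(1)

Call a variety *good* if its Borel–Moore homology is free abelian and spanned by classes of closed subvarieties. In particular, that homology vanishes in odd degrees.

Suppose that $Z'\subseteq Z''$ is closed and that $Z'$ and $Z''\setminus Z'$ are good. The long exact sequence then breaks into
$$0\to H_*^{BM}(Z')\to H_*^{BM}(Z'')\to H_*^{BM}(Z''\setminus Z')\to0.\tag{5}$$
Taking closures of subvarieties shows that $Z''$ is good.

**Lemma 4.1.** *If $\mathcal F$ is totally balanced, then $X$ and $Z$ are good.*

*Proof.* Relabel so that $1<\dots<n$ is a nest order. A *stratum* of $\mathbb G_j=\prod_{i\le j}\mathrm{Gr}(r_i,\mathbb C^k)$ is a nonempty level set of the functions
$$\dim W_{S\cap[i]}\qquad(S\in\mathcal F,\ i\le j).$$
We claim that each stratum is built from a point by a sequence of Grassmann bundles and affine bundles.

Argue by induction on $j$. A stratum $\Sigma$ of $\mathbb G_j$ maps into a stratum $\Sigma'$ of $\mathbb G_{j-1}$. Over $\Sigma'$, the spaces $W_{S\cap[j-1]}$ with $j\in S\in\mathcal F$ are vector bundles. By the nest order, they form a chain. Adding $0$ and $\mathbb C^k$, we obtain a filtration
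$$0=F_0\subset F_1\subset\dots\subset F_l=\mathbb C^k.$$

Inside $\Sigma'\times\mathrm{Gr}(r_j,\mathbb C^k)$, the stratum $\Sigma$ is defined by prescribing all $\dim(W_j+F_p)$, or equivalently all $\dim(W_j\cap F_p)$. To specify such a $W_j$, first choose its graded pieces $\overline W_p\subseteq F_p/F_{p-1}$. These choices form a product of Grassmann bundles. Then choose $W_j\cap F_p$ for $p=1,\dots,l$ in turn. At step $p$, the choices form a torsor under
$$\mathrm{Hom}\big(\overline W_p,\ F_{p-1}/(W_j\cap F_{p-1})\big).$$
This proves the claim.

On a stratum of $\mathbb G_n$, every $W_E$ with $E\in\mathcal E$ has constant dimension. The preimage of the stratum in $Y$ is therefore either empty or a tower of Grassmann bundles over it: choose the $V_E$ from the top down, subject to $W_E\subseteq V_E\subseteq V_{E^+}$.

Each nonempty preimage is thus smooth. Its cohomology is free and is generated by Chern classes of algebraic vector bundles. By Poincaré duality, it is good.

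Both $X$ and $Z$ are unions of these preimages. Order the preimages by the sum of their defining dimensions, so that initial unions are closed. Applying (5) repeatedly finishes the proof. $\square$

By (5) and Poincaré duality, $H^*(X)$ is the quotient of $H^*(Y)$ by the span of the classes of subvarieties of $Z$. By (3), $CH^*(X)$ is the corresponding quotient of $CH^*(Y)$. The cycle map of $Y$ is an isomorphism, because $Y$ is a tower of Grassmann bundles. Hence Theorem C gives
$$H^*(X)\cong CH^*(X)\cong P/(I+(\mathbf t)).$$
This group is free by Lemma 4.1. Its rank is the Euler characteristic of $X$, which equals $|X^T|=|\mathcal W|$.

A homogeneous basis of $H^*(X)$ lifts to polynomials in equivariant Chern classes. By Leray–Hirsch, $H_T^*(X)$ is free over $\Lambda$, and its reduction modulo $(\mathbf t)$ is $H^*(X)$. So the equivariant cycle map
$$P/I=CH_T^*(X)\to H_T^*(X)$$
is an isomorphism modulo $(\mathbf t)$. It is surjective by the graded Nakayama lemma, and it splits because its target is free. Its kernel therefore vanishes modulo $(\mathbf t)$, and hence is zero. $\square$

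## 5. Proof of Theorem A(2)

For $m\ge3$, let
$$L_m=\{(\ell_j)_{j\in\mathbb Z/m}\in(\mathbb P^1)^m:\ \ell_j\ne\ell_{j+1}\text{ for all }j\}.$$
We first show that $H^{\rm odd}(L_m;\mathbb Q)\ne0$.

If $m$ is odd, the diagonal torus of $GL_2$ has no fixed point on the nonempty variety $L_m$. Its Euler characteristic is then zero, so it has odd cohomology.

If $m$ is even, write $\ell_j=\langle v_j\rangle$. The function
$$\prod_j\det(v_j,v_{j+1})^{(-1)^j}$$
is a well-defined map $L_m\to\mathbb C^*$. It has a simple pole along the divisor $\ell_1=\ell_2$. A small loop around this divisor has nonzero winding number under the map, so $H^1(L_m;\mathbb Q)\neq0$.

Now let $i_1,\dots,i_m$ and $S_1,\dots,S_m$ be a special cycle of $\mathcal F$. Take $k=3$, let $\mathcal E$ consist of the singletons, and put
$$r_{S_j}=\min(3,|S_j|),\qquad r_S=1\ \text{ for every other }S\in\mathcal F.$$
Generic lines satisfy these conditions, so $X\neq\varnothing$.

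Let $\mathbb C^*$ act by $\mathrm{diag}(1,1,z)$. Its fixed locus in $\mathbb P^2$ is $\mathbb P\langle e_1,e_2\rangle\sqcup\{\langle e_3\rangle\}$. Consider the fixed configurations in which the lines $W_{i_j}$ lie in $\langle e_1,e_2\rangle$ and all other lines equal $\langle e_3\rangle$. For these, the condition attached to $S_j$ is exactly $W_{i_j}\ne W_{i_{j+1}}$. Thus $L_m$ is open and closed in $X^{\mathbb C^*}$.

Suppose that $H^{\rm odd}(X;\mathbb Q)=0$. The Serre spectral sequence then gives $H^{\rm odd}_{\mathbb C^*}(X;\mathbb Q)=0$. The localization theorem states that
$$H^*_{\mathbb C^*}(X;\mathbb Q)[t^{-1}]\cong H^*(X^{\mathbb C^*};\mathbb Q)[t,t^{-1}],\qquad\deg t=2.$$
It follows that $H^{\rm odd}(X^{\mathbb C^*};\mathbb Q)=0$, a contradiction. $\square$

## 6. Proof of Theorem B

Restriction to $X^T$ is injective by Theorem A and the localization theorem. Let $R\subseteq\Lambda^{\mathcal W}$ be its image. Then $R$ is free of rank $|\mathcal W|$. It consists of the functions obtained from elements of $P$ by substituting
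$$\mathbf x_E\mapsto\{t_c:c\in A_E\}.$$

**Step 1: the conditions are necessary.** Fix an $(a,b)$-cube of dimension $p$, and put $\delta=t_a-t_b$.

For $E\in\mathcal E$, both $A_E\setminus\{a,b\}$ and $|A_E|$ are constant on the cube. Hence so is $|A_E\cap\{a,b\}|$. If this number is $0$ or $2$, then $A_E$ is constant. If it is $1$, there is an $i\in E\cap M(w)$, and $A_E\cap\{a,b\}=A_i\cap\{a,b\}$ throughout the cube.

At the vertex $w_J$, put $z_j=\delta$ for $j\in J$ and $z_j=0$ otherwise. By the previous paragraph, we can order the substitution so that each variable receives a constant value, or $t_a-z_j$, or $t_b+z_j$, for a fixed $j$. On the cube, every $f\in R$ is therefore a polynomial in $z_1,\dots,z_p$ over $\Lambda$.

The alternating sum in (1) kills each monomial that omits some $z_j$. Every other monomial takes values divisible by $\delta^p$. This proves necessity.

**Step 2: reduction to one pair $a,b$.** Let $f$ satisfy all the conditions (1). Expand $f$ in a basis of $R$, with coefficients in the fraction field of $\Lambda$. Since $\Lambda$ is a unique factorization domain, it suffices to show that $f\in R_{(\varpi)}$ for every prime element $\varpi\in\Lambda$.

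Declare $(A_i)$ and $(A_i')$ equivalent if, for every $i$, the multisets $\{t_c:c\in A_i\}$ and $\{t_c:c\in A_i'\}$ agree in the domain $\Lambda/(\varpi)$.

If $w$ and $w'$ are inequivalent, then the values of some $e_j(\mathbf x_i)$ at $w$ and $w'$ differ by a unit of $\Lambda_{(\varpi)}$. So some element of $R_{(\varpi)}$ equals $1$ at $w$ and $0$ at $w'$. Taking products, for each $w$ in an equivalence class $K$ we obtain $\eta_w\in R_{(\varpi)}$ that equals $1$ at $w$ and vanishes outside $K$. The indicator function of $K$ is
$$1-\prod_{w\in K}(1-\eta_w)\in R_{(\varpi)}.$$

It therefore suffices to show that $f$ agrees on each class $K$ with an element of $R$. This is clear if $|K|=1$. Otherwise $\varpi=\pm\delta$, where $\delta=t_a-t_b$ for some $a\neq b$. All $w\in K$ then have the same nonempty set $M=M(w)$. They differ only in the coloring $\chi:M\to\{a,b\}$ defined by $A_i\cap\{a,b\}=\{\chi(i)\}$.

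**Step 3: the structure of $K$.** For $S\in\mathcal F$, the number $|A_S|$ depends on $\chi$ only through whether $\chi$ is constant on $S\cap M$. Since $K\neq\varnothing$, the condition attached to $S$ is of one of three kinds: it is vacuous, it requires $\chi$ to be constant on $S\cap M$, or it requires $\chi$ to be nonconstant there.

Give $M$ a nest order, with least element $o$. For each $j\in M\setminus\{o\}$, choose $j^*<j$ in $M$ that lies in every $S\in\mathcal F$ containing both $j$ and an earlier element of $M$. This is possible by the chain condition of Lemma 2.2. The edges $\{j,j^*\}$ form a tree on $M$.

Define the *code* of $\chi$ to be the set consisting of

- all $j\ne o$ with $\chi(j)=\chi(j^*)$, and
- the element $o$, if $\chi(o)=a$.

Taking codes is a bijection from colorings to subsets of $M$. By the choice of $j^*$, a coloring is constant on a nonempty set $S\cap M$ exactly when its code contains every element of $S\cap M$ other than the least.

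Let $D_0$ be the set of elements forced into the code by the constancy requirements. Each nonconstancy requirement forbids the code to contain a certain set. So the codes occurring in $K$ are
$$\{D_0\cup D:\ D\in\Delta\},$$
where $\Delta$ is a family of subsets of $M\setminus D_0$ that is closed under taking subsets. Write $\chi_D$ for the coloring with code $D_0\cup D$.

For $D\in\Delta$, we claim that $\{\chi_{D'}:D'\subseteq D\}$ is the vertex set of a cube of dimension $|D|$. Delete from the tree the edges $\{j,j^*\}$ with $j\in D\setminus\{o\}$. For $j\in D$, let $B_j$ be the component containing $j$. These components are disjoint, since $j$ is the least element of $B_j$. Exchanging colors on a union of them changes the code only within $D$. Starting from $\chi_D$, this produces $2^{|D|}$ distinct colorings, so they are exactly the $\chi_{D'}$ with $D'\subseteq D$. All of them lie in $K$, which proves the claim.

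**Step 4: interpolation.** On $K$, the function $\xi_j(\chi)=t_{\chi(j)}$ equals $e_1(\mathbf x_j)$ minus a constant in $\Lambda$. So the functions
$$g_o=\xi_o-t_b,\qquad g_j=\xi_j+\xi_{j^*}-t_a-t_b\quad(j\ne o)$$
are restrictions of elements of $R$. The value $g_j(\chi)$ is $\pm\delta$ if $j$ lies in the code of $\chi$, and is zero otherwise. For $D,D'\in\Delta$, the product $g_D=\prod_{j\in D}g_j$ therefore satisfies
$$g_D(\chi_{D'})=\begin{cases}\pm\delta^{|D|}&\text{if }D\subseteq D',\\0&\text{otherwise.}\end{cases}$$

List $\Delta$ in order of increasing size. Suppose that $f$ vanishes at $\chi_{D'}$ for all $D'$ preceding $D$. Condition (1) for the cube of Step 3 shows that $\delta^{|D|}$ divides $f(\chi_D)$. For $D=\varnothing$ this divisibility is trivial.

Subtracting a $\Lambda$-multiple of $g_D$ now makes $f$ vanish at $\chi_D$ without changing the earlier values. By Step 1, the subtraction preserves the cube conditions on $K$. Continuing through $\Delta$ expresses $f|_K$ as a $\Lambda$-combination of the $g_D$. This proves Theorem B. $\square$

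## 7. Schubert conditions and cell closures

We recall some standard facts [AF]. Normalize double Schubert polynomials by $\mathfrak S_{w_0}(\mathbf x;\mathbf t)=\prod_{i+j\le k}(x_i-t_j)$. Let $\mathrm{Fl}_d$ be the variety of flags $V_1\subset\dots\subset V_d\subseteq\mathbb C^k$ with $\dim V_s=s$, and put $y_s=c_1^T(V_s/V_{s-1})$.

Suppose that $u\in S_k$ has no descent after position $d$. Let $O_u\subseteq\mathrm{Fl}_d$ be the orbit of the flag $V_s=\langle e_{u_1},\dots,e_{u_s}\rangle$ under lower triangular matrices. Then
$$[\overline{O_u}]_T=\mathfrak S_u(-\mathbf y;-\mathbf t).$$

For a $d$-subset $L\subseteq[k]$, let $u_L$ list $L$ and then its complement, each in increasing order. The classes $\sigma_L=\mathfrak S_{u_L}(-\mathbf y;-\mathbf t)$ form a basis of $H_T^*(\mathrm{Gr}(d,\mathbb C^k))$. Let $\Omega$ be a Schubert variety for the upper triangular group. Restriction to $H_T^*(\Omega)$ is surjective, and its kernel is spanned by the $\sigma_L$ with $\mathbb C^L\notin\Omega$.

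**Corollary 7.1.** *Let $\mathcal F$ be totally balanced, with $[n]\in\mathcal E$, $r_{[n]}=d$ and $\mathbf y=\mathbf x_{[n]}$. For any such Schubert variety $\Omega$, smooth or not, the variety $X_\Omega=\{W\in X:W_{[n]}\in\Omega\}$ satisfies*
$$H_T^*(X_\Omega)\cong P\big/\big(I+(\sigma_L:\mathbb C^L\notin\Omega)\big).$$

*Proof.* The map $X\to\mathrm{Gr}(d,\mathbb C^k)$ is a fiber bundle. Its fiber is the variety of the same rank datum with $k$ replaced by $d$. By Theorem A, the cohomology of the fiber has a basis of polynomials in the Chern classes of the $W_E$.

By Leray–Hirsch, these polynomials form a basis of $H_T^*(X)$ over $H_T^*(\mathrm{Gr}(d,\mathbb C^k))$, and also a basis of $H_T^*(X_\Omega)$ over $H_T^*(\Omega)$. Therefore
$$H_T^*(X_\Omega)=H_T^*(X)\otimes_{H_T^*(\mathrm{Gr}(d,\mathbb C^k))}H_T^*(\Omega),$$
which is the stated ring. $\square$

We now recall the cells of [PR] and [CMR]. Let $w\in[k]^n$ have distinct letters $u_1,\dots,u_d$, listed in order of first appearance, and define $s(j)$ by $w_j=u_{s(j)}$. Append the unused letters in increasing order to obtain $u\in S_k$.

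The cell $C_w$ consists of the configurations $(g\langle v_1\rangle,\dots,g\langle v_n\rangle)$ of the following form. The matrix $g$ is lower unitriangular, with off-diagonal entries only in columns $u_1,\dots,u_d$. The vectors satisfy
$$v_j\in e_{w_j}+\langle e_{u_s}:s<s(j)\rangle,$$
where only indices $u_s<w_j$ are allowed if $j$ is the first occurrence of its letter. These cells partition $(\mathbb P^{k-1})^n$ [PR, Lemma 5.7]. Those with $d$ distinct letters partition $X_{n,k,d}$.

**Proposition 7.2.** *In $H_T^*(X_{n,k,d})$, the class $[\overline{C_w}]_T$ is represented by*
$$\sum_{\tau\in S_d}\tau\left(\frac{\mathfrak S_u(-\mathbf y;-\mathbf t)\ \prod_{j=1}^n\prod_{q=s(j)+1}^d(y_q-x_j)}{\prod_{1\le p<q\le d}(y_q-y_p)}\right),$$
*where $S_d$ permutes the $y$-variables.*

*Proof.* Here $Y$ parametrizes a $d$-plane $V$ together with lines $\ell_1,\dots,\ell_n\subseteq V$. Let $\pi:\widetilde Y\to Y$ be the bundle of complete flags $V_\bullet$ in $V$. Define
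$$\Gamma=\{(V_\bullet,\ell_\bullet)\in\widetilde Y:\ V_\bullet\in\overline{O_u},\ \ \ell_j\subseteq V_{s(j)}\text{ for all }j\}.$$
This is a product of projective bundles over $\overline{O_u}$, so it is irreducible. The conditions on the lines cut out projective subbundles of $\widetilde Y\to\mathrm{Fl}_d$, as zero schemes of the maps $\ell_j\to V_d/V_{s(j)}$. Hence $[\Gamma]_T$ is the numerator in the statement.

Let $\Gamma^\circ$ be the dense open subset where $V_\bullet\in O_u$ and $\ell_j\not\subseteq V_{s(j)-1}$ for all $j$. Put $C_w'=\pi(\Gamma^\circ)$. On $\Gamma^\circ$, the flag $V_\bullet$ is the list of distinct partial sums $\ell_1+\dots+\ell_j$. So $\pi$ is injective on $\Gamma^\circ$, and $C_w'\subseteq X_{n,k,d}$.

The lines determine the flag, and therefore determine $u$, the numbers $s(j)$, and $w$. Thus the sets $C_w'$, for $w\in[k]^n$, are disjoint. The definition of $C_w$ gives $C_w\subseteq C_w'$. Since the $C_w$ cover $(\mathbb P^{k-1})^n$, it follows that $C_w=C_w'$.

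Hence $\pi$ maps $\Gamma$ birationally onto the closure of $C_w$ in $Y$, and that closure has class $\pi_*[\Gamma]_T$. Pushforward along the flag bundle is given by
$$F\longmapsto\sum_{\tau\in S_d}\tau\Big(F\Big/\prod_{p<q}(y_q-y_p)\Big),$$
as one sees by iterating (F2). Restricting to $X_{n,k,d}$ proves the formula. $\square$
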